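\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oK}{\overline{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\title[The Skolem--Mahler--Lech theorem over finitely generated domains]
{The number of progressions in the Skolem--Mahler--Lech theorem over finitely generated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{S_Int}

Let $A$ be a finitely generated integral domain of characteristic $0$, and let $(u_n)$ be a linear recurrence of order $t$ defined over $A$. We study the equation $u_n=0$, that is,
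\begin{equation}\label{main}
P_1(n)\al_1^n+\dots+P_s(n)\al_s^n=0\quad\quad\text{in}\quad n\in\Z .
\end{equation}
By the theorem of Skolem, Mahler and Lech \cite{Lech}, its solutions form finitely many arithmetic progressions and finitely many isolated points. Schmidt \cite{Sch2} proved that both numbers are bounded in terms of $t$ alone. We ask how large they can really be.

For the progressions we answer this on the logarithmic scale. If $A$ may vary, the largest number of progressions that is needed lies between $t^{t-o(t)}$ and $t^{2t+o(t)}$. In particular, Schmidt's theorem does not hold with a bound $C^t$. If $A$ is fixed, the answer is $\exp\big((1+o(1))\sqrt{t\log t}\big)$, whatever $A$ is. For the isolated points we prove lower bounds: equation \eqref{main} can have a finite set of $2^{t-2}$ solutions, and over $\Z$ a finite set of $\exp\big((1+o(1))\sqrt{t\log t}\big)$ solutions.

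These results fall short of a complete answer. We prove no matching upper bound for the isolated points. Moreover, all our examples are degenerate, which means that some $\al_i/\al_j$ with $i\ne j$ is a root of unity. We have not been able to decide whether a non-degenerate recurrence has at most polynomially many zeros in $t$.

Let us describe the earlier work. B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} bounded effectively the solutions of Thue and superelliptic equations over arbitrary finitely generated domains, as well as the unknown exponent in the Schinzel--Tijdeman equation. Over number fields, much stronger height bounds would follow from a recently proposed proof of an effective form of Vojta's conjecture; see the account in \cite{Mello}. Such height bounds depend on the ground field and on the dimension. They do not tell how the number of solutions of \eqref{main} grows with $t$.

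Bounds depending only on $t$ were obtained by Evertse, Schlickewei and Schmidt \cite{ESS} for constant $P_i$, and by Schmidt \cite{Sch1}, \cite{Sch2} in general. Schmidt's bounds are triply exponential. They were lowered by Allen \cite{Allen}, and to a doubly exponential bound by Amoroso and Viada \cite{AV}. The progressions are governed by linear equations in roots of unity. These were treated by Mann \cite{Mann} and Conway and Jones \cite{CJ} for rational coefficients, and by Schlickewei \cite{Schl} and Evertse \cite{Ev} for arbitrary coefficients. Evertse's theorem gives at most $\exp O(t^2\log t)$ progressions. Over $\Z$, a common modulus of the progressions was estimated by Berstel and Mignotte \cite{BM} and by Yokoyama, Li and Nemes \cite{YLN}. In the opposite direction, Bavencoffe and B\'ezivin \cite{BB} found non-degenerate recurrences with about $t^2/2$ zeros.

Our constructions rest on the Chinese remainder theorem, which has been used before to prescribe zeros of recurrences, for instance by Blondel and Portier \cite{BP}. In such constructions each new prime increases the order. The point of our factorial lower bound is that over a cyclotomic ring any number of primes can be used without increasing the order. For the upper bound over arbitrary domains we average over all conjugates, as Cassels \cite{Cassels} did for cyclotomic integers, and we combine this with an inequality of large sieve type.

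\section{Results}\label{S_Results}

\subsection{Notation}
Throughout, $A$ is an integral domain of characteristic $0$, finitely generated over $\Z$, and $K$ is its quotient field. A \emph{recurrence of order at most $t$ over $A$} is a sequence $u=(u_n)_{n\in\Z}$ in $K$ with
$$
u_{n+t}=b_1u_{n+t-1}+\dots+b_tu_n\quad\quad\text{for}\quad n\in\Z ,
$$
where $b_1,\dots,b_t,u_0,\dots,u_{t-1}\in A$ and $b_t\ne 0$. Every recurrence in a field of characteristic $0$ is of this form for some $A$. Let $\al_1,\dots,\al_s\in\oK$ be the distinct roots of $X^t-b_1X^{t-1}-\dots-b_t$. Then $u_n$ equals the left-hand side of \eqref{main}, for polynomials $P_i\in\oK[X]$ whose degrees are smaller than the multiplicities of the $\al_i$.

By a \emph{progression} we mean a set $a+m\Z$ with $m\geq 1$. Let $\ZZ(u)$ be the set of $n\in\Z$ with $u_n=0$, and let $\ZZ^0(u)$ be the union of all progressions contained in $\ZZ(u)$. We write $p(u)$ for the least number of progressions with union $\ZZ^0(u)$. We write $i(u)$ for the number of \emph{isolated zeros}, that is, of elements of $\ZZ(u)\setminus\ZZ^0(u)$. Put
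$$
P_A(t):=\max p(u),\quad\quad I_A(t):=\max i(u),
$$
the maxima being taken over the recurrences of order at most $t$ over $A$, and
$$
P(t):=\max_A P_A(t),\quad\quad I(t):=\max_A I_A(t).
$$
Further, $D(t)$ denotes the largest number of zeros of a non-zero, non-degenerate recurrence of order at most $t$ in characteristic $0$. All these numbers are finite by \cite{Sch1}, \cite{Sch2}.

We denote by $U$ the group of all roots of unity, by $U_m$ the group of $m$-th roots of unity, and by $\varphi$ and $\mu$ the functions of Euler and M\"obius. Constants implied by $O(\cdot)$ are absolute, unless a subscript indicates otherwise.

\subsection{Arbitrary domains}
Our main result determines the order of magnitude of $\log P(t)$.

\begin{theorem}\label{T_prog}
For $t\geq 3$ we have
\begin{equation}\label{prog_bounds}
t\log t-t\log\log t-O(t)\ \leq\ \log P(t)\ \leq\ 2t\log t+t\log\log t+O(t).
\end{equation}
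The lower bound is attained by periodic recurrences in which the $P_i$ are rational integers.
\end{theorem}

\begin{corollary}\label{C_prog}
There is no constant $C$ such that the zero set of every recurrence of order $t$ in characteristic $0$ is a union of at most $C^t$ progressions and points.
\end{corollary}

\begin{proof}
Suppose that $\ZZ(u)$ is the union of a finite set and $m$ progressions. The union of these progressions is periodic and has finite complement in $\ZZ(u)$. Hence it contains every progression in $\ZZ(u)$, and $m\geq p(u)$. Now apply \eqref{prog_bounds}.
\end{proof}

The next theorem shows that the number of zeros can be exponentially large even when it is finite.

\begin{theorem}\label{T_isol}
For every $t\geq 3$ there is a recurrence of order at most $t$ over the ring of integers of a cyclotomic field which has exactly $2^{t-2}$ zeros. In particular, $I(t)\geq 2^{t-2}$.
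\end{theorem}

\subsection{A fixed domain}
The domains in the examples above grow with $t$. The following result shows that this cannot be avoided in Theorem \ref{T_prog}.

\begin{theorem}\label{T_fixed}
Let $A$ be fixed. Then, as $t\to\infty$,
\begin{equation}\label{fixed_prog}
\log P_A(t)=(1+o(1))\sqrt{t\log t}
\end{equation}
and
\begin{equation}\label{fixed_isol}
(1+o(1))\sqrt{t\log t}\ \leq\ \log I_A(t)\ \leq\ (1+o(1))\sqrt{t\log t}+\log D(t).
\end{equation}
The lower bound in \eqref{fixed_isol} is attained by recurrences over $\Z$ with finitely many zeros.
\end{theorem}

Thus the lower bound in \eqref{fixed_isol} is the true asymptotic if $D(t)$ is bounded by a polynomial.

\section{A reduction}\label{S_reduction}

We first describe $\ZZ^0(u)$ by means of equations in roots of unity. Call $\al_i$ and $\al_{i'}$ equivalent if $\al_i/\al_{i'}\in U$. Let $N$ be the least common multiple of the orders of all these quotients. Choose a representative $\be_j$ in each equivalence class. For $\al_i$ in the class of $\be_j$ write $\al_i=\be_j\zeta_i$, so that $\zeta_i\in U_N$. With $P_i=\sum_a c_{i,a}X^a$ we obtain
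\begin{equation}\label{classes}
u_n=\sum_j\be_j^n\sum_a n^af_{j,a}(n),\quad\quad\text{where}\quad f_{j,a}(n):=\sum_i c_{i,a}\zeta_i^n .
\end{equation}
The last sum runs over the class of $\be_j$. The functions $f_{j,a}$ have period $N$, and altogether they have at most $t$ non-zero coefficients.

\begin{lemma}\label{L_reduction}
The set $\ZZ^0(u)$ consists of the common zeros of the functions $f_{j,a}$. Moreover,
\begin{equation}\label{by_period}
p(u)\leq N,\quad\quad i(u)\leq N\cdot D(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $b\in\Z$. If all $f_{j,a}(b)$ vanish, then $b+N\Z\subseteq\ZZ(u)$ by \eqref{classes}, and so $b\in\ZZ^0(u)$. Otherwise, $m\mapsto u_{b+Nm}$ is a non-zero recurrence of order at most $t$ whose roots are among the $\be_j^N$. It is non-degenerate, so $b+N\Z$ contains at most $D(t)$ zeros of $u$. Every progression through $b$ has infinitely many elements in $b+N\Z$. Hence $b\notin\ZZ^0(u)$ in this case. Both assertions follow.
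\end{proof}

A \emph{special set} in $U^k$ is a non-empty subset defined by finitely many conditions $x_j=\zeta x_i$ with $\zeta\in U$. The whole of $U^k$ counts as special. Every special set is a coset of a subgroup of $U^k$.

Our upper bounds will follow from the two propositions below. They are proved in Sections \ref{S_progressions} and \ref{S_period}, respectively.

\begin{proposition}\label{P_roots}
There is an absolute constant $C_1\geq 1$ with the following property. Let $c_1,\dots,c_k$ be elements of an algebraically closed field of characteristic $0$. Then the set of solutions of
\begin{equation}\label{roots_eq}
c_1x_1+\dots+c_kx_k=0\quad\quad\text{in}\quad \x=(x_1,\dots,x_k)\in U^k
\end{equation}
is a union of at most
$$
B(k):=\prod_{l=2}^k\big(C_1l^2\log l\big)
$$
special sets.
\end{proposition}

\begin{proposition}\label{P_period}
Let $K$ be a fixed finitely generated field of characteristic $0$. Let $g\in K[X]$ have degree $t$, with $g(0)\ne 0$. Denote by $N$ the least common multiple of the orders of those roots of unity which are quotients of two roots of $g$. Then
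$$
\log N\leq (1+o(1))\sqrt{t\log t}
$$
as $t\to\infty$, uniformly in $g$.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorems \ref{T_prog} and \ref{T_fixed}]
Suppose that $f_{j,a}$ has $k=k_{j,a}\geq 1$ non-zero coefficients. The map sending $n$ to the tuple of the corresponding $\zeta_i^n$ is a homomorphism $\Z\to U^k$ with finite image. Hence the inverse image of a special set is empty or a progression. By Proposition \ref{P_roots}, the zero set of $f_{j,a}$ is a union of at most $B(k_{j,a})$ progressions.

A finite intersection of progressions is empty or a progression. Further, $B(k)B(k')\leq B(k+k')$, because the factors defining $B$ are increasing and at least $1$. Since $\sum k_{j,a}\leq t$, Lemma \ref{L_reduction} gives
$$
p(u)\leq\prod_{j,a}B(k_{j,a})\leq B(t)\leq \big(C_1t^2\log t\big)^t .
$$
This is the upper bound in \eqref{prog_bounds}. The upper bounds in \eqref{fixed_prog} and \eqref{fixed_isol} follow from \eqref{by_period} and Proposition \ref{P_period}.
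\end{proof}

The lower bounds are proved in Section \ref{S_lower}, which is independent of Sections \ref{S_progressions} and \ref{S_period}.

\section{Bounding the number of progressions}\label{S_progressions}

In this section we prove Proposition \ref{P_roots}. We show that one quotient $x_j/x_i$ of a solution can be guessed with a probability that is not too small. Then we eliminate $x_j$ and repeat the argument.

\subsection{Averaging over conjugates}
We view $\oQ$ as a subfield of $\C$. All integrals are over $\Gal(\oQ/\Q)$, with respect to the Haar measure of total mass $1$. For a continuous complex function $w$ on this group and for $\zeta\in U$, put
$$
\widehat w(\zeta):=\int w(\sigma)\sigma(\zeta)\,d\sigma .
$$

\begin{lemma}\label{L_sieve}
There is an absolute constant $C_0$ such that for every finite non-empty set $X\subset U$,
\begin{equation}\label{sieve}
\sum_{\zeta\in X}|\widehat w(\zeta)|^2\leq C_0\log(2|X|)\int|w(\sigma)|^2\,d\sigma .
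\end{equation}
\end{lemma}

\begin{proof}
Put $R:=|X|$. It is enough to show that for arbitrary complex numbers $b_\zeta$,
\begin{equation}\label{dual}
\int\Big|\sum_{\zeta\in X}b_\zeta\sigma(\zeta)\Big|^2d\sigma\leq C_0\log(2R)\sum_{\zeta\in X}|b_\zeta|^2 .
\end{equation}
Indeed, with $b_\zeta=\overline{\widehat w(\zeta)}$ the left-hand side of \eqref{sieve} equals $\int w(\sigma)\sum_\zeta b_\zeta\sigma(\zeta)\,d\sigma$, and we may apply the Cauchy--Schwarz inequality.

Choose $n$ with $X\subseteq U_n$, and let $n_1$ be the largest divisor of $n$ composed of primes $p\leq R$. Expand the square in \eqref{dual}. If $\zeta/\zeta'$ has order $m$, then
$$
\int\sigma(\zeta)\overline{\sigma(\zeta')}\,d\sigma=\frac{\mu(m)}{\varphi(m)} .
$$
If $\zeta/\zeta'\notin U_{n_1}$, then $m$ has a prime factor larger than $R$, so $\varphi(m)\geq R$. The total contribution of these pairs $(\zeta,\zeta')$ has absolute value at most
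$$
R^{-1}\Big(\sum_{\zeta\in X}|b_\zeta|\Big)^2\leq\sum_{\zeta\in X}|b_\zeta|^2 .
$$

Each of the remaining pairs lies in a set $X'=X\cap\zeta_0U_{n_1}$. The pairs in $X'$ contribute
$$
\frac{1}{\varphi(n_1)}\sum_{r\in(\Z/n_1\Z)^*}\Big|\sum_{\zeta\in X'}b_\zeta(\zeta/\zeta_0)^r\Big|^2
\leq\frac{n_1}{\varphi(n_1)}\sum_{\zeta\in X'}|b_\zeta|^2 .
$$
Here we have extended the sum to all $r\in\Z/n_1\Z$ and used Parseval's identity. By Mertens' theorem, $n_1/\varphi(n_1)\leq\prod_{p\leq R}(1-1/p)^{-1}=O(\log 2R)$. Summation over the sets $X'$ gives \eqref{dual}.
\end{proof}

\begin{lemma}\label{L_guess}
There is an absolute constant $C_1\geq 1$ with the following property. Suppose that in \eqref{roots_eq} we have $k\geq 2$ and $c_1\cdots c_k\ne 0$. Then there are an index $i$ and a finitely supported probability distribution on the pairs $(j,\zeta)$ with $j\ne i$, $\zeta\in U$, such that every solution $\x$ of \eqref{roots_eq} satisfies $x_j=\zeta x_i$ with probability at least $(C_1k^2\log k)^{-1}$.
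\end{lemma}

\begin{proof}
We begin with a specialization. By the Nullstellensatz there is a homomorphism of $\oQ$-algebras
$$
\oQ[c_1^{\pm1},\dots,c_k^{\pm1}]\to\oQ .
$$
It maps the $c_l$ to non-zero numbers, and every solution of \eqref{roots_eq} solves the specialized equation. So we may assume that $c_1,\dots,c_k\in\oQ^*$. We may also assume that \eqref{roots_eq} has a solution.

Put $S(\sigma):=\sum_l|\sigma(c_l)|^2$. The $k$ integrals $\int|\sigma(c_l)|^2S(\sigma)^{-1}d\sigma$ have sum $1$. Choose $i$ such that
$$
a:=\int\frac{|\sigma(c_i)|^2}{S(\sigma)}\,d\sigma\geq\frac1k ,
$$
and define
$$
w_j(\sigma):=\frac{\sigma(c_j)\overline{\sigma(c_i)}}{S(\sigma)}\quad\quad\text{for}\quad j\ne i.
$$
These functions are locally constant, and
\begin{equation}\label{total_mass}
\sum_{j\ne i}\int|w_j(\sigma)|^2\,d\sigma\leq a .
\end{equation}
Let $\x$ be a solution. Divide \eqref{roots_eq} by $x_i$, apply $\sigma$, multiply by $\overline{\sigma(c_i)}/S(\sigma)$ and integrate. This yields
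\begin{equation}\label{identity}
a+\sum_{j\ne i}\widehat w_j(x_j/x_i)=0 .
\end{equation}

Let $X_j$ be the set of $\zeta\in U$ with $|\widehat w_j(\zeta)|\geq a/(2k)$. It does not depend on $\x$. By Lemma \ref{L_sieve} and \eqref{total_mass}, every finite non-empty subset $X$ of $X_j$ satisfies
$$
\frac{|X|}{\log(2|X|)}\leq\frac{4C_0k^2}{a}\leq 4C_0k^3 .
$$
Hence $X_j$ is finite, with $|X_j|=O(k^4)$. A second application of Lemma \ref{L_sieve} and \eqref{total_mass} gives
\begin{equation}\label{normalizer}
T:=\sum_{j\ne i}\sum_{\zeta\in X_j}|\widehat w_j(\zeta)|^2=O(a\log k).
\end{equation}

Let $J$ be the set of $j\ne i$ with $x_j/x_i\in X_j$. The other indices contribute at most $a/2$ in absolute value to the sum in \eqref{identity}. Thus $\sum_{j\in J}|\widehat w_j(x_j/x_i)|\geq a/2$, and the Cauchy--Schwarz inequality implies
\begin{equation}\label{valid}
\sum_{j\in J}|\widehat w_j(x_j/x_i)|^2\geq\frac{a^2}{4k}.
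\end{equation}
In particular, $T>0$. We give the pair $(j,\zeta)$ with $\zeta\in X_j$ the probability $|\widehat w_j(\zeta)|^2/T$. By \eqref{valid}, the event $x_j=\zeta x_i$ has probability at least $a^2/(4kT)$. The lemma now follows from \eqref{normalizer} and $a\geq 1/k$.
\end{proof}

\subsection{Concluding the proof of Proposition \ref{P_roots}}

\begin{proof}[Proof of Proposition \ref{P_roots}]
We claim that there is a random set $E$, taking only finitely many values, such that
\begin{itemize}
\item[(a)] every value of $E$ is empty, or is a special set consisting of solutions of \eqref{roots_eq};
\item[(b)] every solution of \eqref{roots_eq} lies in $E$ with probability at least $1/B(k)$.
\end{itemize}
We use induction on $k$. For $k=1$ take $E=U$ if $c_1=0$, and $E=\emptyset$ otherwise. Let $k\geq 2$. If some $c_l$ is zero, we apply the induction hypothesis to the other variables and leave $x_l$ free. If no $c_l$ is zero, we choose $(j,\zeta)$ at random as in Lemma \ref{L_guess}. The substitution $x_j=\zeta x_i$ turns \eqref{roots_eq} into an equation in $k-1$ variables, in which $x_i$ has coefficient $c_i+\zeta c_j$. Let $E'$ be the random set attached to this equation. Let $E$ consist of the $\x$ with $x_j=\zeta x_i$ and $(x_l)_{l\ne j}\in E'$. Then (a) is clear, and (b) holds because $B(k)=C_1k^2(\log k)B(k-1)$.

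Let $E_1,\dots,E_m$ be those non-empty values of $E$ which are maximal with respect to inclusion. By (a) and (b), their union is the set of solutions. Fix $h\in\{1,\dots,m\}$. Every other value of $E$ meets $E_h$ in the empty set or in a proper special subset. By means of its free coordinates, $E_h$ is identified with some $U^d$. Under this identification, a proper special subset lies in a set $\{y_j=\zeta y_i\}$ with $i\ne j$. Since $U$ is infinite, finitely many such sets do not cover $U^d$.

Hence $E_h$ contains a solution that lies in no other value of $E$. By (b), the event $E=E_h$ has probability at least $1/B(k)$. These $m$ events are disjoint, so $m\leq B(k)$.
\end{proof}

\section{Bounding the period}\label{S_period}

We turn to Proposition \ref{P_period}. Since $K$ is finitely generated, $K\cap\oQ$ is a number field. Choose an even integer $f$ with $K\cap\Q(U)\subseteq\Q(U_f)$. Then
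\begin{equation}\label{cyc_degree}
[K(U_m):K]\geq\varphi(m)/\varphi(f)\ \ \text{for all } m,\quad\quad [K(U_m):K]=\varphi(m)\ \ \text{if } \gcd(m,f)=1 .
\end{equation}

The field $F:=K(U)$ is an abelian extension of $K$. For $\al\in\oK^*$ put
$$
E_\al:=K(\al)\cap F,\quad\quad e(\al):=[F(\al):F],\quad\quad d(\al):=[K(\al):K].
$$
As $F/K$ is Galois, $\al$ has the same minimal polynomial over $F$ as over $E_\al$. Thus $d(\al)=e(\al)[E_\al:K]$. Since $F/K$ is abelian, $E_\al$ and $e(\al)$ depend only on the conjugacy class of $\al$ over $K$.

We say that a prime $p\nmid f$ is \emph{attached} to $\al$ if $p\mid e(\al)$ or $U_p\subset E_\al$. By \eqref{cyc_degree}, the product of $p-1$ over the primes attached to $\al$ is at most $d(\al)$. Each factor is at least $2$. Consequently,
\begin{equation}\label{attached}
\sum_{p\text{ attached to }\al}(p-1)\leq d(\al),\quad\quad
\#\{p\text{ attached to }\al\}\leq\log_2d(\al).
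\end{equation}

\begin{lemma}\label{L_attached}
Let $\al,\be\in\oK^*$, suppose that $\zeta:=\al/\be$ is a root of unity of order $m$, and let $p\nmid f$ be a prime.

(i) If $p\mid m$, then $p$ is attached to $\al$ or to $\be$.

(ii) If $p^2\mid m$, then $p$ is attached to some $\gamma\in\{\al,\be\}$ with $d(\gamma)\geq p(p-1)$.
\end{lemma}

\begin{proof}
We have $F(\al)=F(\be)$. Put $e:=e(\al)=e(\be)$, and let $\al'$, $\be'$ be the norms of $\al$, $\be$ from this field to $F$. Then
$$
\al'\in E_\al,\quad\quad\be'\in E_\be,\quad\quad\al'/\be'=\zeta^e .
$$
Take $\sigma\in\Gal(F/E_\al)$ and $\tau\in\Gal(F/E_\be)$. They commute, so the endomorphism $(\sigma-1)(\tau-1)$ of $F^*$ sends both $\al'$ and $\be'$ to $1$. It therefore sends $\zeta^e$ to $1$. If $m'$ is the order of $\zeta^e$ and $\chi$ is the cyclotomic character, this means that
\begin{equation}\label{congruence}
(\chi(\sigma)-1)(\chi(\tau)-1)\equiv 0\pmod{m'} .
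\end{equation}
Since $\sigma$ and $\tau$ are arbitrary, we conclude that
\begin{equation}\label{either}
U_p\subset E_\al\ \text{ or }\ U_p\subset E_\be\quad\quad\text{if}\quad p\mid m' .
\end{equation}
If $p\mid m$, then $p\mid e$ or $p\mid m'$. This proves (i).

Now let $p^2\mid m$. If $p^2\mid e$, we may take $\gamma=\al$. If $p$ divides $e$ exactly once, then $p\mid m'$. In that case \eqref{either} gives $\gamma$ with $U_p\subset E_\gamma$, and $d(\gamma)\geq e(p-1)\geq p(p-1)$.

It remains to consider the case $p\nmid e$. Then $p^2\mid m'$, and by \eqref{either} we may assume that $U_p\subset E_\al$. Suppose first that $U_p\not\subset E_\be$. Choose $\tau$ with $\chi(\tau)\not\equiv1\pmod p$. Then \eqref{congruence} shows that $U_{p^2}\subset E_\al$, and we may take $\gamma=\al$. Suppose next that $U_p\subset E_\be$. We have $U_{p^2}\subset E_\al E_\be$, because this field contains $\zeta^e$. So $p$ divides $[E_\al E_\be:K(U_p)]$, which in turn divides $[E_\al:K(U_p)]\cdot[E_\be:K(U_p)]$. Hence $[E_\gamma:K]\geq p(p-1)$ for some $\gamma\in\{\al,\be\}$, and $p$ is attached to this $\gamma$.
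\end{proof}

\begin{proof}[Proof of Proposition \ref{P_period}]
The sum of $d(\al)$ over the conjugacy classes of roots of $g$ is at most $t$. Let $\mathcal P$ be the set of primes $p\nmid f$ that divide $N$. By Lemma \ref{L_attached}, (i) and \eqref{attached},
$$
\sum_{p\in\mathcal P}(p-1)\leq t .
$$
We now argue as for Landau's function. Put $y:=\sqrt{t\log t}$ and $\lambda:=(\log y)/(y-1)$. The quantity $\log p-\lambda(p-1)$ is non-negative for $p\leq y$ and negative for $p>y$. Therefore
$$
\sum_{p\in\mathcal P}\log p\leq\lambda t+\sum_{p\leq y}\log p-\lambda\sum_{p\leq y}(p-1).
$$
By the prime number theorem, the three terms on the right are asymptotic to $y/2$, $y$ and $-y/2$. Thus
\begin{equation}\label{squarefree_part}
\sum_{p\in\mathcal P}\log p\leq(1+o(1))\sqrt{t\log t}.
\end{equation}

Next, let $q$ be a prime power dividing $N$. Then $U_q$ lies in a field generated over $K$ by two roots of $g$. By \eqref{cyc_degree} we have $q\leq2\varphi(q)\leq2\varphi(f)t^2$, so $\log q=O_K(\log t)$. Further, Lemma \ref{L_attached}, (ii) and \eqref{attached} give
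$$
\sum_{p\in\mathcal P,\ p^2\mid N}p(p-1)\leq t\log_2t .
$$
So there are only $O((t\log t)^{1/3})$ primes $p\in\mathcal P$ with $p^2\mid N$. These primes and the primes dividing $f$ together contribute $O_K(t^{1/3}(\log t)^{4/3})$ to $\log N$. The contribution of all other primes is bounded by \eqref{squarefree_part}.
\end{proof}

\section{Lower bounds}\label{S_lower}

\subsection{Arbitrary domains}
The equation $x_1+\dots+x_{ak}=k(y_1+\dots+y_a)$ has one family of solutions for each way of distributing the $x_i$ evenly among the $y_j$. We give every family a prime of its own. In this way a single cyclic group meets all of the families and keeps them apart.

\begin{proposition}\label{P_factorial}
Let $a,k$ be positive integers. There are roots of unity $\xi_1,\dots,\xi_{ak}$, $\eta_1,\dots,\eta_a$ such that the recurrence
\begin{equation}\label{example}
u_n:=\sum_{i=1}^{ak}\xi_i^n-k\sum_{j=1}^a\eta_j^n
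\end{equation}
satisfies $p(u)\geq(ak)!/(k!)^a$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the set of maps $\pi:\{1,\dots,ak\}\to\{1,\dots,a\}$ that take each value exactly $k$ times. Then $|\Pi|=(ak)!/(k!)^a$. Choose distinct primes $p_\pi>a$ for $\pi\in\Pi$, and let $\omega_\pi$ be a primitive $p_\pi$-th root of unity. Define
$$
\xi_i:=\prod_{\pi\in\Pi}\omega_\pi^{\pi(i)},\quad\quad
\eta_j:=\prod_{\pi\in\Pi}\omega_\pi^{j},\quad\quad
n_\pi:=\prod_{\rho\in\Pi,\ \rho\ne\pi}p_\rho .
$$
For $n\in n_\pi\Z$ we have $\omega_\rho^n=1$ whenever $\rho\ne\pi$. Hence $\xi_i^n=\eta_{\pi(i)}^n$ for all $i$, and $u_n=0$. In particular, $n_\pi\in\ZZ^0(u)$.

It suffices to show that no progression contained in $\ZZ(u)$ contains two of the numbers $n_\pi$. Suppose that such a progression contains $n_\pi$ and $n_{\pi'}$, where $\pi\ne\pi'$. Then it contains
$$
n=(1-r)n_\pi+rn_{\pi'}\quad\quad\text{for every}\quad r\in\Z .
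$$
For these $n$ we have $\omega_\rho^n=1$ if $\rho\ne\pi,\pi'$, while
$$
\omega_\pi^n=(\omega_\pi^{n_\pi})^{1-r},\quad\quad\omega_{\pi'}^n=(\omega_{\pi'}^{n_{\pi'}})^r .
$$
The two roots of unity in parentheses have orders $p_\pi$ and $p_{\pi'}$. By the Chinese remainder theorem, the pair $(\omega_\pi^n,\omega_{\pi'}^n)$ runs through all of $U_{p_\pi}\times U_{p_{\pi'}}$ as $r$ varies. Moreover, $u_n=G(\omega_\pi^n,\omega_{\pi'}^n)$, where
$$
G(X,Y):=\sum_{i=1}^{ak}X^{\pi(i)}Y^{\pi'(i)}-k\sum_{j=1}^aX^jY^j .
$$
Thus $G$ vanishes on $U_{p_\pi}\times U_{p_{\pi'}}$. Its degree in each variable is at most $a$, which is smaller than both primes, so $G=0$. But $\pi(i)\ne\pi'(i)$ for some $i$, and for this $i$ the monomial $X^{\pi(i)}Y^{\pi'(i)}$ has a positive coefficient in $G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{T_prog}]
We may assume that $t$ is large. Take $k:=\lceil\log t\rceil$ and $a:=\lfloor t/(k+1)\rfloor$. Then \eqref{example} is a recurrence of order at most $t$ over the ring generated by the $\xi_i$ and $\eta_j$. From $(ak)!\geq(ak/e)^{ak}$ and $k!\leq k^k$ we get
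$$
\log P(t)\geq ak(\log a-1).
$$
Here $ak=t-O(t/\log t)$ and $\log a=\log t-\log\log t-O(1)$. This proves the lower bound in \eqref{prog_bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_isol}]
Put $l:=t-2$. Choose distinct odd primes $p_1,\dots,p_l$ and primitive $p_i$-th roots of unity $\omega_i$. Choose integers $M_i$ with $M_i\equiv1\pmod{p_i}$ and $M_i\equiv0\pmod{p_j}$ for $j\ne i$. Define
$$
u_n:=n-\sum_{i=1}^lM_ig_i(n),\quad\quad\text{where}\quad g_i(n):=\frac{\omega_i^n-1}{\omega_i-1}.
$$
This is a recurrence over $\Z[\omega_1,\dots,\omega_l]$, belonging to the polynomial $(X-1)^2\prod_i(X-\omega_i)$ of degree $t$.

Let $n=\sum_i\varepsilon_iM_i$ with $\varepsilon_i\in\{0,1\}$. Then $n\equiv\varepsilon_i\pmod{p_i}$, so $g_i(n)=\varepsilon_i$ and $u_n=0$. The same congruences show that these $2^l$ integers are distinct.

Conversely, let $u_n=0$. Then $g_i(n)$ lies both in $\Q(\omega_i)$ and in the field generated by the $\omega_j$ with $j\ne i$. Hence it is rational. If $r$ is the least non-negative residue of $n$ modulo $p_i$, then $g_i(n)=1+\omega_i+\dots+\omega_i^{r-1}$. As $1,\omega_i,\dots,\omega_i^{p_i-2}$ are linearly independent over $\Q$, we must have $r\in\{0,1\}$. So $g_i(n)\in\{0,1\}$ for all $i$, and $n$ is one of the integers found above.
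\end{proof}

\subsection{A fixed domain}

\begin{proof}[Proof of the lower bounds in Theorem \ref{T_fixed}]
Since $\Z\subseteq A$, it is enough to give examples over $\Z$. Let $y$ be the largest integer with $2+\sum_{p\leq y}(p-1)\leq t$, and put $Q:=\prod_{p\leq y}p$. By the prime number theorem and Mertens' theorem,
\begin{equation}\label{size_Q}
\log\varphi(Q)\sim\log Q\sim y\sim\sqrt{t\log t}.
\end{equation}
The polynomial $(X-1)^2\prod_{p\leq y}(1+X+\dots+X^{p-1})$ has degree at most $t$. The corresponding recurrence relation is satisfied by the sequence $n$ and by every sequence of prime period $p\leq y$.

First, let $u_n$ be the number of primes $p\leq y$ that divide $n$. Then $\ZZ(u)$ is the set of integers coprime to $Q$. If $a+m\Z$ is contained in this set, then every $p\leq y$ divides $m$. Hence $p(u)=\varphi(Q)$.

Second, let $r_p(n)$ be the least non-negative residue of $n$ modulo $p$. Choose integers $M_p$ with $M_p\equiv1\pmod p$ and $M_p\equiv0\pmod{Q/p}$, and put
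$$
v_n:=n-\sum_{p\leq y}M_pr_p(n).
$$
The sum depends only on $n$ modulo $Q$, and it is congruent to $n$ modulo $Q$. So $v$ has exactly one zero in each residue class modulo $Q$, and $i(v)=|\ZZ(v)|=Q$.

In view of \eqref{size_Q}, these two recurrences give the lower bounds in \eqref{fixed_prog} and \eqref{fixed_isol}. This completes the proof of Theorem \ref{T_fixed}.
\end{proof}

\end{document}
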